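\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title[Optimal criteria for subcritical behavior]{Optimal criteria for subcritical behavior of quasi-periodic Schr\"odinger cocycles with trigonometric potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which trigonometric potentials are subcritical on the whole spectrum for every irrational frequency. For the generalized Harper model with two harmonics we answer this completely: two explicit integrals must be non-positive. For arbitrary degree $M$ we show that $\sum_{n=1}^M|\lambda_n|\le \frac34M^{-2}$ suffices, whereas the criterion of Marx, Shou and Wellens needs an exponentially small leading coefficient. The constant $\frac34$ cannot be replaced by $\frac65$. For every $M$ we also find the exact coupling below which small perturbations of the $M$-th harmonic remain subcritical for all irrational frequencies.
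\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Let $\T=\R/\Z$, and consider a real trigonometric polynomial
\begin{equation}\label{eq_pot}
v(x)=\sum_{1\le|n|\le M}\lambda_n e^{2\pi i nx},\qquad \lambda_{-n}=\overline{\lambda_n},\quad \lambda_M\neq0 .
\end{equation}
Together with a frequency $\alpha$ and a phase $x$, it defines the operator
\begin{equation}\label{eq_op}
(H_{x;\alpha}\psi)_n=\psi_{n-1}+\psi_{n+1}+v(x+n\alpha)\psi_n
\end{equation}
on $\ell^2(\Z)$. We write $\Sigma(\alpha)$ for the union over $x$ of the spectra. For irrational $\alpha$ the spectrum does not depend on $x$.

These operators model electrons in a planar crystal in a magnetic field. The coupling constants $\lambda_n$ describe the material and $\alpha$ is the flux, so it is natural to ask which materials are metallic at every irrational flux. For $M=1$, the almost Mathieu operator (AMO), the answer is $|\lambda_1|<1$. The next case, $M=2$, is the generalized Harper model of \cite{SE,HK}.

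The question can be phrased through the complexified Lyapunov exponent (LE)
\[
L(\epsilon;E)=\lim_{n\to\infty}\frac1n\int_\T\log\Big\|\prod_{j=n-1}^0B^E(x+i\epsilon+j\alpha)\Big\|\,\ud x,\qquad
B^E=\begin{pmatrix}E-v&-1\\1&0\end{pmatrix}.
\]
In Avila's global theory \cite{Avila}, an energy $E\in\Sigma(\alpha)$ is \emph{subcritical} if $L(\epsilon;E)=0$ for all small $\epsilon$, \emph{supercritical} if $L(0;E)>0$, and \emph{critical} otherwise. We call $v$ \emph{uniformly subcritical} if every $E\in\Sigma(\alpha)$ is subcritical for every irrational $\alpha$. By the almost reducibility theorem \cite{AvilaAR1,AvilaAR2}, \eqref{eq_op} then has purely absolutely continuous spectrum for all phases and all irrational frequencies.

Marx, Shou and Wellens \cite[Theorem 1.1]{MSW} gave a sufficient condition. Let $d=\gcd\{n:\lambda_n\ne0\}$, and let the Herman radius $\epsilon_H$ be the largest $\epsilon$ with $\min_x|E-v(x+i\epsilon)|=2$. They show that $E\in\Sigma(\alpha)$ is subcritical if
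\begin{equation}\label{eq_MSW}
2\pi(M-d)\,\epsilon_H<-\log|\lambda_M| ,
\end{equation}
and they give a version that is uniform in $E$. For $M=2$ they deduce uniform subcriticality when
\begin{equation}\label{eq_MSW2}
|\lambda_1|+4|\lambda_2|+3|\lambda_2|^2+3|\lambda_1\lambda_2|<1 .
\end{equation}
Jensen's formula gives $|\lambda_M|e^{2\pi M\epsilon_H}\ge2$. Hence for $M>d$ the condition \eqref{eq_MSW} can only hold if $|\lambda_M|<2^{1-M/d}$.

Our main result replaces these conditions, for $M=2$, by one that is necessary and sufficient. Given $\lambda,\mu>0$ and $t\ge2$, let $y_0(\theta)$ and $y_{1/2}(\theta)$ be the unique positive solutions of
\begin{align}
4\mu\sinh^2y_0&=t-2\cos\theta+2\lambda\cosh y_0,\label{eq_y0}\\
4\mu\sinh^2y_{1/2}&=t+2\sqrt{\cos^2\theta+\lambda^2\cosh^2y_{1/2}} .\label{eq_y1}
\end{align}
These are quadratic equations for $\cosh y_0$ and $\cosh^2y_{1/2}$. For $j\in\{0,\frac12\}$ set
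\[
\Phi_j(t)=\log\mu+\frac1{2\pi}\int_0^{2\pi}y_j(\theta)\,\ud\theta,\qquad t_0=2+2\lambda,\qquad t_{1/2}=2\sqrt{1+\lambda^2}.
\]

\begin{theorem}\label{thm_main}
Let $M=2$, $\lambda=|\lambda_1|>0$ and $\mu=|\lambda_2|$.
\begin{itemize}
\item[(i)] If $\Phi_{1/2}(t)\le0$ for some $t\ge2$, then for every irrational $\alpha$ all $E\in\Sigma(\alpha)$ with $|E|\le t+2\mu$ are subcritical.
\item[(ii)] The potential is uniformly subcritical if
\begin{equation}\label{eq_main}
\Phi_0(t_0)\le0\quad\text{and}\quad\Phi_{1/2}(t_{1/2})\le0 .
\end{equation}
\item[(iii)] Let $\lambda_1,\lambda_2>0$. Suppose $\Phi_j(t)>0$, where either $j=0$ and $t=t_0$, or $j=\frac12$ and $2\le t\le t_{1/2}$. Then for all irrational $\alpha$ close to $j$ there are supercritical energies $E_\alpha$, with $E_\alpha\to t+2\mu$ as $\alpha\to j$.
\end{itemize}
In particular, for real $\lambda_1,\lambda_2\neq0$, the potential $2\lambda_1\cos2\pi x+2\lambda_2\cos4\pi x$ is uniformly subcritical if and only if \eqref{eq_main} holds.
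\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] The signs of real couplings do not matter. The shift $x\mapsto x+\frac12$ reverses the sign of $\lambda_1$, and $\psi_n\mapsto(-1)^n\psi_n$ reverses those of $v$ and $E$.
\item[(ii)] The region \eqref{eq_main} contains the triangle $\lambda+4\mu\le1$ (Lemma \ref{lem_Phi}), and hence contains \eqref{eq_MSW2}.
\item[(iii)] Neither inequality in \eqref{eq_main} can be dropped. As $\mu\to0$ one has $\Phi_j(t)=\log\lambda+\mu t/\lambda^2+O(\mu^2)$, so the first one decides near $(\lambda,\mu)=(1,0)$. As $\lambda\to0$, the first becomes $\mu\le0.44\ldots$ and the second becomes $\mu\le0.26\ldots$.
\end{itemize}
\end{remark}

For arbitrary degree we obtain the following criterion. Write $\Lambda(v)=\sum_{n=1}^M|\lambda_n|$.

\begin{theorem}\label{thm_general}
Let $v$ be as in \eqref{eq_pot} and let $\alpha$ be irrational.
\begin{itemize}
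\item[(i)] An energy $E\in\Sigma(\alpha)$ is subcritical if, for some $\tau>0$,
\begin{equation}\label{eq_ellipse}
2\sum_{n=1}^M|\lambda_n|^2\cosh\frac{2n\tau}d+E^2\tanh^2\tau<4\sinh^2\tau .
\end{equation}
\item[(ii)] The potential is uniformly subcritical if \eqref{eq_ellipse} holds for some $\tau>0$ with $E=2+2\Lambda(v)$. This is the case whenever $\Lambda(v)\le\frac34(d/M)^2$.
\end{itemize}
\end{theorem}

The order $M^{-2}$ is optimal. For $M\ge2$, let $\mu_M$ be the unique positive solution of
\begin{equation}\label{eq_muM}
\int_0^{\sqrt\mu}\frac{\arctan w}w\,\ud w=\int_0^{\pi/(2M)}\arcsinh\frac{\sin u}{\sqrt\mu}\,\ud u .
\end{equation}
For instance, $\mu_2\approx0.268$. Let $\Lambda_M$ be the largest number such that every $v$ of degree at most $M$ with $\Lambda(v)<\Lambda_M$ is uniformly subcritical.

\begin{theorem}\label{thm_limit}
Let $M\ge2$.
\begin{itemize}
\item[(i)] If $0<\mu<\mu_M$, then every $v$ of degree $M$ sufficiently close to $2\mu\cos2\pi Mx$ is uniformly subcritical.
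\item[(ii)] If $\mu>\mu_M$ and $\lambda>0$ is sufficiently small, then $2\lambda\cos2\pi x+2\mu\cos2\pi Mx$ has supercritical energies for all irrational $\alpha$ close to $1/M$.
\item[(iii)] One has $\Lambda_2=\mu_2$ and $\frac34\le M^2\Lambda_M\le M^2\mu_M<\frac65$. Moreover, $\liminf M^2\Lambda_M\ge0.87$ and $\lim M^2\mu_M=1.083\ldots$.
\end{itemize}
\end{theorem}

The potential $2\mu\cos2\pi Mx$ is uniformly subcritical for all $\mu<1$, and at a fixed frequency subcriticality is stable under perturbation. It was observed in \cite[Sec.~5.1.1]{MSW} that the criterion given there does not reach $\mu=1$ as $\lambda_1\to0$. Theorem \ref{thm_limit} shows that no frequency-independent criterion can, and that the true limit is $\mu_M$.

For $M\ge3$ we do not determine the whole set of uniformly subcritical potentials, and we do not know whether $\Lambda_M=\mu_M$. In that range Theorem \ref{thm_general} (ii) contains the explicit uniform criterion of \cite[Proposition 5.1]{MSW} (Sec.~\ref{sec_app_unif}). The energy-dependent condition \eqref{eq_MSW} is not subsumed: for small $M$ and $E$ near $0$, it can apply where our criteria do not.

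That small analytic potentials are subcritical goes back to \cite{BJ,AJ,AvilaAR1}, where the smallness conditions are not explicit. The idea of combining an upper bound on $L(\epsilon;E)$ at one height with Avila's quantization theorem is that of \cite{MSW}. We also rely on the work of Haro and Puig \cite{HP} and of Ge, Jitomirskaya, You and Zhou \cite{GJYZ}, which characterizes subcriticality by the exponents of the Aubry dual. Our task is to bound these exponents sharply and uniformly in $\alpha$. On the supercritical side, explicit lower bounds on the LE for $M=2$ are given in \cite{JL}, and perturbations of $2\mu\cos2\pi Mx$ with $\mu>1$ are studied in \cite{LWWZ,LWX}. Action integrals similar to $\Phi_j$ govern the LE of adiabatic quasi-periodic operators, see \cite{FK}.

The paper is organized as follows. Sec.~\ref{sec_dual} proves Theorem \ref{thm_general} (i) and reduces parts (i) and (ii) of Theorem \ref{thm_main} to a bound on the top dual exponent, Proposition \ref{prop_key}. Sec.~\ref{sec_scalar} compares the dual equation with a scalar recursion, in a way that loses nothing at $\alpha=0$ and $\alpha=\frac12$. Sections \ref{sec_half} and \ref{sec_zero} use this comparison to prove Proposition \ref{prop_key}. Sec.~\ref{sec_super} constructs the supercritical energies, and Sec.~\ref{sec_app} completes the proofs of Theorems \ref{thm_general} and \ref{thm_limit}.

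\subsection{Some notation}
We write $\av f=\frac1{2\pi}\int_0^{2\pi}f(\theta)\,\ud\theta$. For irrational $\alpha$, let $\omega\in(0,\pi)$ be defined by $\cos\omega=\cos2\pi\alpha$, and put
\[
c=\cos\omega,\qquad s=\sin\omega,\qquad\sigma=\sin(\omega/2).
\]

\section{Complexified and dual Lyapunov exponents}\label{sec_dual}

We use the following form of Avila's results.

\begin{theorem}[\cite{Avila}]\label{thm_avila}
For irrational $\alpha$ and real $E$, the function $\epsilon\mapsto L(\epsilon;E)$ is non-negative, even, convex and piecewise linear, with slopes in $2\pi\Z$. If it is constant near $0$ and $E\in\Sigma(\alpha)$, then $E$ is subcritical.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm_general} (i)]
Writing $v(x)=\tilde v(dx)$ and replacing $\alpha$ by $d\alpha$, we may assume $d=1$. For $\phi\in(0,\pi)$, factor
\[
B^E=\begin{pmatrix}1&p\\0&1\end{pmatrix}\begin{pmatrix}2\cos\phi&-1\\1&0\end{pmatrix},\qquad p=E-v-2\cos\phi .
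\]
Equip $\C^2$ with the norm $(|z_1-z_2\cos\phi|^2+|z_2|^2\sin^2\phi)^{1/2}$. The second factor is then an isometry, and the logarithm of the norm of the first is $\arcsinh(|p|/(2\sin\phi))$.

Take $2\pi\epsilon=\tau$ and let $\mathcal N=\int_\T|v(x+i\epsilon)|^2\ud x=2\sum_{n=1}^M|\lambda_n|^2\cosh2n\tau$. Since $v$ has mean zero and $z\mapsto\arcsinh\sqrt z$ is concave,
\[
L(\epsilon;E)\le\arcsinh\frac{\sqrt{(E-2\cos\phi)^2+\mathcal N}}{2\sin\phi}.
\]
By \eqref{eq_ellipse} we have $|E|<2\cosh\tau$, so we may choose $\cos\phi=E/(2\cosh^2\tau)$. Then
\[
(E-2\cos\phi)^2-4\sin^2\phi\sinh^2\tau=E^2\tanh^2\tau-4\sinh^2\tau<-\mathcal N .
\]
Hence $L(\epsilon;E)<2\pi\epsilon$. By Theorem \ref{thm_avila} the slope at $0$ vanishes, and $E$ is subcritical.
\end{proof}

For sharp results we pass to the Aubry dual equation
\begin{equation}\label{eq_dual}
\sum_{1\le|j|\le M}\lambda_j\varphi_{n+j}+2\cos(\theta+2\pi n\alpha)\varphi_n=E\varphi_n .
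\end{equation}
For every $\alpha$, the union over $\theta$ of the spectra of the dual operators is again $\Sigma(\alpha)$. For real $E$, the $2M\times2M$ transfer matrices of \eqref{eq_dual} have Lyapunov exponents $\pm\gamma_j$, where $0\le\gamma_1\le\dots\le\gamma_M$. If $\alpha$ is rational, we write $\gamma_j(\theta)$ for the Floquet exponents per site and set $\gamma_j=\av{\gamma_j(\cdot)}$.

\begin{theorem}[\cite{HP}, {\cite[Theorem 1.1]{GJYZ}}]\label{thm_jensen}
For irrational $\alpha$ and real $E$,
\[
L(0;E)=\log|\lambda_M|+\sum_{j=1}^M\gamma_j,\qquad L(\epsilon;E)=L(0;E)+\sum_{j=1}^M\max\{2\pi|\epsilon|-\gamma_j,0\}.
\]
\end{theorem}

For arbitrary $\alpha$ define
\[
\F(\alpha,E)=\log|\lambda_M|+\gamma_2+\dots+\gamma_M .
\]
If $\alpha$ is irrational, then $\F=L(0;E)-\gamma_1$. Thus $\F<0$ forces $\gamma_1>0$, and the two theorems give, for $E\in\Sigma(\alpha)$,
\begin{equation}\label{eq_test}
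\F<0\ \Rightarrow\ E\text{ is subcritical},\qquad\F>0\ \Rightarrow\ E\text{ is supercritical}.
\end{equation}
For $M=2$ we have $\F=\log\mu+\gamma_2$. Parts (i) and (ii) of Theorem \ref{thm_main} therefore follow from the next statement.

\begin{prop}\label{prop_key}
Let $M=2$, $\lambda=|\lambda_1|>0$, $\mu=|\lambda_2|$, and let $\alpha$ be irrational.
\begin{itemize}
\item[(i)] If $t\ge2$ and $\Phi_{1/2}(t)\le0$, then $\gamma_2<\log(1/\mu)$ for $|E|\le t+2\mu$.
\item[(ii)] If \eqref{eq_main} holds, then $\gamma_2<\log(1/\mu)$ for all $E\in\Sigma(\alpha)$.
\end{itemize}
\end{prop}

Its proof occupies the next three sections.

\section{Comparison with a scalar recursion}\label{sec_scalar}

Throughout Sections \ref{sec_scalar}--\ref{sec_zero}, $M=2$, $\mu=|\lambda_2|$, and $\alpha$ is irrational. For $\lambda>0$ and $t\ge2$ put
\[
k=\frac\lambda\mu,\quad\kappa=\frac{\lambda^2}\mu,\quad A=t+4\mu,\quad Q=\frac{(1-\mu^2)^2}\mu,\quad\ell=\lambda\Big(\mu+\frac1\mu\Big).
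\]
At $y=\log(1/\mu)$ one has $4\mu\sinh^2y=Q$ and $2\lambda\cosh y=\ell$.

\subsection{The functions $\Phi_j$}
For $m>0$ and $q\ge0$, let
\[
Z(m,q)=m+\frac\kappa2+\sqrt{\kappa m+\frac{\kappa^2}4+q}
\]
be the larger root of $(Z-m)^2=q+\kappa Z$. This function is increasing and jointly concave. We also write
\[
Z[X,X']=Z\Big(\frac{X+X'}2,\frac{(X-X')^2}4\Big)
\]
for the larger root of $(Z-X)(Z-X')=\kappa Z$, where $X,X'>0$. It exceeds both $X$ and $X'$. The other root is $Z_-=XX'/Z<X'$, so
\begin{equation}\label{eq_ZLip}
0<\partial_XZ[X,X']=\frac{Z-X'}{Z-Z_-}\le1 .
\end{equation}
The function $h(Z)=\arccosh(\frac Z{2\mu}-1)$ is increasing and concave for $Z\ge4\mu$, and $h(4\mu\cosh^2y)=2y$. Equations \eqref{eq_y0} and \eqref{eq_y1} say that
\begin{equation}\label{eq_yZ}
2y_0=h(Z(A-2\cos\theta,0)),\qquad2y_{1/2}=h(Z(A,4\cos^2\theta)).
\end{equation}

\begin{lemma}\label{lem_Phi}
\begin{itemize}
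\item[(a)] Let $\mu<1$. If $Q\ge t_0+\ell$, then $\Phi_0(t_0)\le0$. If $Q\ge t+\sqrt{2+\ell^2}$, then $\Phi_{1/2}(t)\le0$. In particular, \eqref{eq_main} holds if $\lambda+4\mu\le1$.
\item[(b)] If $\Phi_{1/2}(t)\le0$, then $Q\ge t+\sqrt{1+\ell^2}$ and $\mu<2/7$.
\item[(c)] Define $r\in(0,1)$ by $r+1/r=2+4\lambda$. For $0\le\rho\le1$, let $y^\rho(\theta)>0$ solve
\[
4\mu\sinh^2y-2\lambda\cosh y=W^\rho(\theta):=t_0-r(1-\rho^2)-2\rho\cos\theta .
\]
Then $W^\rho\ge2\lambda$, $\cosh y^\rho\ge1+k/2$, and $\log\mu+\av{y^\rho}\le\Phi_0(t_0)$. In particular, $\Phi_0(t_0)\le0$ implies $Q\ge t_0-r+\ell$ and $\lambda<1$.
\end{itemize}
\end{lemma}

\begin{proof}
In \eqref{eq_y0} and \eqref{eq_y1}, the right side divided by the left side decreases strictly in $y$. So the solution is at most $y_*$ exactly when, at $y_*$, the left side is at least the right side.

(a) By \eqref{eq_yZ} and Jensen's inequality, $\av{y_0}$ can only increase if $\cos\theta$ is replaced by $0$. Likewise $\av{y_{1/2}}$ can only increase if $\cos^2\theta$ is replaced by $\frac12$. This gives the first two claims.

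For the last claim we may assume $\lambda=1-4\mu$, since \eqref{eq_main} persists when $\lambda$ decreases. Then
\[
\mu(t_0+\ell)=2\mu+\lambda(1+\mu)^2=1-7\mu^2-4\mu^3<\mu Q .
\]
Also $t_{1/2}\le2+\lambda$, and $\mu\sqrt{2+\ell^2}\le\mu\ell+6\mu^2$ because $12\lambda+36\mu^2\ge2$. Therefore
\[
\mu\big(Q-t_{1/2}-\sqrt{2+\ell^2}\big)\ge\mu(1-\mu)(1-4\mu)+\mu^4>0 .
\]

(b) Put $b=2|\cos\theta|$. The functions $1/\sinh y$ and $\coth y$ are log-convex, being power series in $e^{-y}$ with non-negative coefficients. Hence $(t+\sqrt{b^2+4\lambda^2\cosh^2y})/\sinh^2y$ is jointly log-convex in $(y,\log b)$, and so $y_{1/2}$ is a convex function of $\log b$. Since $\av{\log b}=0$, the solution for $b=1$ is at most $\av{y_{1/2}}\le\log(1/\mu)$. This gives $\mu<1$ and $Q\ge t+\sqrt{1+\ell^2}>3$. Finally, $Q$ decreases on $(0,1)$ and is less than $3$ at $\mu=2/7$.

(c) With $C=\cosh y$ and $j=1-k/2$, the equation reads
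\[
4\mu(C-1)(C+j)=W^\rho+2\lambda=r^{-1}|1-r\rho e^{i\theta}|^2 .
\]
The right side is at least $(1-r)^2/r=4\lambda$, so $C\ge1+k/2$. In this range $\log[(C-1)(C+j)]$ is concave in $y$. Indeed, its second derivative is $\frac{1+jC}{(C+j)^2}-\frac1{C-1}$, and $C-1\ge1-j>0$ gives
\begin{align*}
(C+j)^2-(1+jC)(C-1)&=(1-j)C(C-1)+2jC+1+j^2\\
&\ge(1+j^2)(C+1).
\end{align*}
Thus $y^\rho$ is a convex function, independent of $\rho$, of $\log|1-r\rho e^{i\theta}|$. The latter is a Poisson average of $\log|1-re^{i\theta}|$, so Jensen's inequality gives $\av{y^\rho}\le\av{y^1}$. Since $y^1=y_0$ for $t=t_0$, this is the asserted inequality. The case $\rho=0$ gives $Q\ge t_0-r+\ell$, and then $\lambda/\mu<\ell<Q<1/\mu$.
\end{proof}

\subsection{A positive majorant}
Write $\theta_n=\theta+n\omega$. Given a function $W\ge0$, define $u_n$ recursively by $u_n=0$ for $n<0$ and
\begin{equation}\label{eq_major}
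u_n=\sum_{j\ge1}j\,g_{n-2j},\qquad g_i=k(u_{i+1}+u_{i-1})+\frac{W(\theta_i)}\mu u_i+\mathbf 1_{[-2,1]}(i).
\end{equation}
Then $u_{n+2}-2u_n+u_{n-2}=g_n$. Each $u_n$ is a polynomial with non-negative coefficients in $k$ and the values $W(\theta_i)$. For $W=t-2\cos\theta$ set
\[
\Gamma(\lambda,t)=\sup_\theta\limsup_{n\to\infty}\frac1n\log u_n .
\]

\begin{lemma}\label{lem_major}
If $\lambda\ge|\lambda_1|$ and $t\ge\max\{2,|E|-2\mu\}$, then $\gamma_2\le\Gamma(\lambda,t)$.
\end{lemma}

\begin{proof}
Multiplying $\varphi_n$ by $e^{in\phi}$ for a suitable $\phi$, we may assume $\lambda_2=\mu$ in \eqref{eq_dual}. Changing the sign of $\theta$ if necessary, we may replace $2\pi\alpha$ by $\omega$. Choose $\varsigma\in[-2,2]$ with
\[
|E-\mu\varsigma|=t':=\max\{|E|-2\mu,0\},
\]
and put $W=|E-\mu\varsigma-2\cos\theta|$. Take a solution of \eqref{eq_dual} and replace it by $0$ for $n<0$. Then $\tilde g_n=\varphi_{n+2}-\varsigma\varphi_n+\varphi_{n-2}$ satisfies
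\[
|\tilde g_n|\le k(|\varphi_{n+1}|+|\varphi_{n-1}|)+\mu^{-1}W(\theta_n)|\varphi_n|+C\mathbf 1_{[-2,1]}(n).
\]
Moreover $\varphi_n=\sum_{j\ge1}U_{j-1}(\varsigma/2)\tilde g_{n-2j}$, where the Chebyshev polynomials obey $|U_{j-1}(\varsigma/2)|\le j$. By induction, $|\varphi_n|\le Cu_n$.

Up to a shift of $\theta$ by $\pi$, we have $W=|t'-2\cos\theta|$. If $t'\ge2$, then $W\le t-2\cos\theta$ and we are done. Otherwise $t'=2\cos\phi$ for some $\phi$, and
\[
W^2=\big(2-2\cos(\theta-\phi)\big)\big(2-2\cos(\theta+\phi)\big).
\]
The Cauchy--Schwarz inequality, applied to the polynomial $u_n$, bounds the growth rate by $\Gamma(\lambda,2)\le\Gamma(\lambda,t)$.
\end{proof}

\subsection{Reduction to second order}
Define
\begin{gather*}
Z_\theta=Z[A-2\cos\theta,A-2c\cos\theta]=Z\big(A-(1+c)\cos\theta,(1-c)^2\cos^2\theta\big),\\
\varpi(\theta)=\frac{Z_\theta}\mu-2>2,\qquad\eta=\min\Big\{1,\frac{s^2A^2}{A^2-4}\Big\}.
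\end{gather*}
For $c=\pm1$, $Z_\theta$ reduces to the two expressions in \eqref{eq_yZ}, and $\eta=0$. Since $A\ge2+4\mu$,
\begin{equation}\label{eq_eta}
\mu\eta\le\frac{(1+2\mu)^2}{4(1+\mu)}s^2\le0.481s^2\qquad\text{if }\mu\le2/7 .
\end{equation}

\begin{lemma}\label{lem_scalar}
Suppose that for every $\theta$ there is $\xi_{-1}>1$ such that the sequence
\begin{equation}\label{eq_xi}
\xi_j=\varpi(\theta+2j\omega)-\frac{1-\eta}{\xi_{j-1}},\qquad j\ge0,
\end{equation}
satisfies $\limsup\frac1n\sum_{j<n}\log\xi_j\le G$. Then $2\Gamma(\lambda,t)\le G$. In particular, $2\Gamma(\lambda,t)\le\av{\log R}$ for every continuous periodic $R>1$ with
\begin{equation}\label{eq_supersol}
R(\theta)+\frac{1-\eta}{R(\theta-2\omega)}\ge\varpi(\theta)\quad\text{for all }\theta .
\end{equation}
\end{lemma}

\begin{proof}
Note that $\xi_j>1$ for all $j$. Let $(Du)_n=u_{n+1}+u_{n-1}$, $x_n=(A-2\cos\theta_n)/\mu\ge4$, and $w=Du-ku$. By \eqref{eq_major}, $u_{n+1}\ge g_{n-1}\ge ku_n$, so $w\ge0$. For $n\ge2$ the recursion reads $(Dw)_n=x_nu_n$. For large $n$ we can therefore eliminate $u_{n\pm1}$:
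\begin{gather*}
\frac{w_{n+2}+w_n}{x_{n+1}}+\frac{w_n+w_{n-2}}{x_{n-1}}=w_n+ku_n,\\
u_{n+2}+2u_n+u_{n-2}=kw_n+(k^2+x_n)u_n .
\end{gather*}
Put $\tilde w_n=w_n/\sqrt{x_{n-1}}$ and $Y_n=(\tilde w_n,u_n)^T$. Multiplying the first equation by $\sqrt{x_{n+1}}$, we obtain
\begin{equation}\label{eq_strip}
Y_{n+2}-2Y_n+Y_{n-2}=K_nY_n+(1-\beta_n)\binom{\tilde w_{n-2}}0,\qquad\beta_n=\frac{\sqrt{x_{n+1}x_{n-3}}}{x_{n-1}} .
\end{equation}
Here, with $g=\sqrt{x_{n+1}x_{n-1}}$ and $x'=\frac12(x_{n+1}+x_{n-1})=(A-2c\cos\theta_n)/\mu$,
\[
K_n=\begin{pmatrix}a&k\sqrt{x_{n+1}}\\k\sqrt{x_{n-1}}&b\end{pmatrix},\qquad a=g-2-\frac{2x'}g,\qquad b=k^2+x_n-4 .
\]

\emph{We claim that $\|K_n\|\le\zeta:=\varpi(\theta_n)-2$.} From $x_{n\pm1}\ge4$ we get $g^2\ge4x'$. Together with $g\le x'$, this gives $0\le a\le a_*:=x'-4$. The symmetric matrix
\[
K_*=\begin{pmatrix}a_*&k\sqrt{x'}\\k\sqrt{x'}&b\end{pmatrix}
\]
has non-negative entries, and its characteristic equation is
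\[
(z+4-x')(z+4-x_n)=k^2(z+4).
\]
Hence $\|K_*\|=\zeta$. The characteristic polynomial of $K_n^TK_n$ is
\[
\chi(z)=(z-a^2)(z-b^2)-2k^2x'z-2k^2abg+k^4g^2 .
\]
That of $K_*^2$ is obtained by putting $a_*,x'$ in place of $a,g$, and it vanishes at $\zeta^2$. Subtracting the two and using $a_*x'-ag=(x'-g)(x'+g-2)$, we find
\[
\chi(\zeta^2)=(a_*^2-a^2)(\zeta^2-b^2)+k^2(x'-g)\big[2b(x'+g-2)-k^2(x'+g)\big].
\]
This is non-negative because $\zeta\ge b\ge k^2$ and $x'+g\ge4$. Also, the sum of the roots of $\chi$ is $\operatorname{tr}K_n^TK_n\le\operatorname{tr}K_*^2\le2\zeta^2$. So both roots are at most $\zeta^2$, which proves the claim.

\emph{Next, $1-\beta_n\le\eta$.} With $X=A-2\cos\theta_{n-1}$, a direct computation gives
\begin{align*}
1-\beta_n^2&=\frac{8s^2(1+\cos2\omega-A\cos\theta_{n-1})}{X^2}\\
&\le4s^2\Big(\frac AX-\frac{A^2-4}{X^2}\Big)\le\frac{s^2A^2}{A^2-4},
\end{align*}
and $1-\beta_n\le\max\{0,1-\beta_n^2\}\le1$.

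The right side of \eqref{eq_strip} is thus at most $K_nY_n+\eta Y_{n-2}$, componentwise. Fix a large $n_0$ of either parity, and let $z_j$ be the Euclidean norm of $Y_{n_0+2j}$. Summing twice and using $Y\ge0$, we get
\[
z_j\le C(j+2)+\sum_{0\le i<j}(j-i)\big[(\varpi(\theta_{n_0+2i})-2)z_i+\eta z_{i-1}\big],\qquad j\ge-1 .
\]
Take the sequence \eqref{eq_xi} for the phase $\theta_{n_0}$. The products $\prod_{-1\le i<j}\xi_i$ satisfy the same relation with equality, and with $1+(j+1)(\xi_{-1}-1)$ in place of $C(j+2)$. By induction $z_j\le C'\prod_{i<j}\xi_i$, so $2\Gamma\le G$.

Under \eqref{eq_supersol}, take $\xi_{-1}=R(\theta-2\omega)$. Then $\xi_j\le R(\theta+2j\omega)$ for all $j$, and unique ergodicity gives the last assertion.
\end{proof}

The simplest choice is $R=\varpi$. By concavity, $\av{Z_\theta}\le Z(A,2\sigma^4)$, so $\Gamma<\log(1/\mu)$ as soon as $Z(A,2\sigma^4)<Z_*:=\mu^{-1}+2\mu$. The latter means $Z_*-A>\sqrt{2\sigma^4+\kappa Z_*}$. Since $Z_*-A=Q-\mu^3-t$ and $\kappa Z_*\le\ell^2$, we conclude that
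\begin{equation}\label{eq_J}
t+\sqrt{2\sigma^4+\ell^2}+\mu^3<Q\quad\Longrightarrow\quad\Gamma(\lambda,t)<\log(1/\mu).
\end{equation}

\section{Proof of Proposition \ref{prop_key} (i)}\label{sec_half}

By Lemma \ref{lem_major}, it suffices to show that
\begin{equation}\label{eq_half}
\Phi_{1/2}(t)\le0\quad\Longrightarrow\quad\Gamma(\lambda,t)<\log(1/\mu).
\end{equation}
Lemma \ref{lem_Phi} (b) gives $\mu<2/7$ and $t+\sqrt{1+\ell^2}\le Q<1/\mu$.

If $c>0$, then $2\sigma^4<\frac12$ and
\[
\sqrt{1+\ell^2}-\sqrt{2\sigma^4+\ell^2}\ge\frac1{4\sqrt{1+\ell^2}}\ge\frac\mu4>\mu^3 ,
\]
so \eqref{eq_J} applies.

Now let $c<0$, and put $N=Z[A,A-2]-2\mu\ge2+2\mu$. We show that $\av{h(Z_\theta)}$ lies below $2\av{y_{1/2}}$ by an amount of order $s^2$, and that $2\Gamma$ exceeds $\av{h(Z_\theta)}$ by a smaller amount.

\smallskip
\emph{The gain.} Pairing $\theta$ with $\pi-\theta$ and using concavity in $m$, we have
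\[
\av{h(Z_\theta)}\le\av{h(Z(A,(1-c)^2\cos^2\theta))}.
\]
For $0\le q\le4$, \eqref{eq_ZLip} gives $Z(A,q)\le Z[A+2,A-2]\le N+2\mu+2\le2N$. The two roots of $(Z-A)^2=q+\kappa Z$ are positive, so $\partial_qZ\ge1/Z$. Also $h'(Z)\ge1/Z$. Therefore $\partial_qh(Z(A,q))\ge1/(4N^2)$. Since
\[
\av{(4-(1-c)^2)\cos^2\theta}=\tfrac12(1+c)(3-c)\ge s^2,
\]
it follows from \eqref{eq_yZ} that
\begin{equation}\label{eq_gain}
\av{h(Z_\theta)}\le2\av{y_{1/2}}-\frac{s^2}{4N^2}.
\end{equation}

\emph{The loss.} One of $A-2\cos\theta$ and $A-2c\cos\theta$ is at least $A$, and the other is at least $A-2$. So $\varpi\ge N/\mu>9$. Define $P\in(0,1)$ by $P+1/P=N/\mu$. Then
\[
P^2<0.0127,\qquad(1-P^2)^{-1}<1.013,\qquad P<1.013\,\mu/N .
\]
Take $\xi_{-1}=1/P$ in \eqref{eq_xi}. Write $\varpi_j=\varpi(\theta+2j\omega)$, $\nu_j=1/\xi_j$ and $\nabla\nu_j=\nu_j-\nu_{j-1}$. By induction $\nu_j\le P$.

Let $f(z)=\arccosh(z/2)$, so that $f(\varpi(\theta))=h(Z_\theta)$. We have
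\[
\log\xi_j=f(\xi_j+\nu_j),\qquad\xi_j+\nu_j=\varpi_j+\eta\nu_{j-1}+\nabla\nu_j .
\]
Also $f'(\xi_j+\nu_j)=\chi'(\nu_j)$, where now $\chi(\nu)=-\frac12\log(1-\nu^2)$. On the relevant ranges, $|f''|<0.014$, $\chi''<1.04$ and $f'\le P/(1-P^2)$. Applying Taylor's formula to $f$ at $\xi_j+\nu_j$ and to $\chi$ at $\nu_j$, we obtain
\begin{align}
\log\xi_j&\le f(\varpi_j+\eta\nu_{j-1})+\chi'(\nu_j)\nabla\nu_j+0.007(\nabla\nu_j)^2\notag\\
&\le f(\varpi_j)+\frac{\eta P^2}{1-P^2}+\chi(\nu_j)-\chi(\nu_{j-1})+0.53(\nabla\nu_j)^2 .\label{eq_taylor}
\end{align}
By \eqref{eq_xi},
\[
|\nabla\nu_j|\le P^2|\xi_j-\xi_{j-1}|\le P^2\big(|\varpi_j-\varpi_{j-1}|+|\nabla\nu_{j-1}|\big).
\]
Since $c<0$, the two arguments of $Z[A-2\cos\theta,A-2c\cos\theta]$ move in opposite directions. Hence \eqref{eq_ZLip} gives $|Z_\theta-Z_{\theta-2\omega}|\le4s|\sin(\theta-\omega)|$, and the mean square of $\varpi_j-\varpi_{j-1}$ is at most $8s^2/\mu^2$. The mean square of $\nabla\nu_j$ is then asymptotically at most $8s^2\mu^{-2}P^4(1-P^2)^{-2}$.

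Average \eqref{eq_taylor} over $j$; the terms with $\chi$ telescope. Lemma \ref{lem_scalar}, \eqref{eq_eta} and $\mu/N\le1/9$ give
\[
2\Gamma-\av{h(Z_\theta)}\le\Big(1.013^3\cdot0.481\cdot\frac27+\frac{0.53\cdot8\cdot1.013^6}{81}\Big)\frac{s^2}{N^2}<0.21\frac{s^2}{N^2}.
\]
Together with \eqref{eq_gain}, this yields $\Gamma<\av{y_{1/2}}\le\log(1/\mu)$. \qed

\section{Proof of Proposition \ref{prop_key} (ii)}\label{sec_zero}

It remains to treat energies with $|E|>t_{1/2}+2\mu$. We need to know how far the spectrum recedes from $\pm(t_0+2\mu)$ as $\alpha$ moves away from $0$. This is provided by an uncertainty principle, proved in Appendix \ref{app_unc}. Part (i) is of the type found in \cite{MS,BP}, and part (ii) is a reformulation of \cite[Theorem 2.1 (i)]{BZ}.

\begin{lemma}\label{lem_unc}
Let $U,V$ be unitary with $UV=e^{i\phi}VU$. For a unit vector $\psi$, put $a=|(\psi,U\psi)|$ and $b=|(\psi,V\psi)|$.
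\begin{itemize}
\item[(i)] $(1-a^2)(1-b^2)\ge a^2b^2\sin^2(\phi/2)$.
\item[(ii)] If $\cos\phi\le0$, then $a^2+b^2\le1$.
\end{itemize}
\end{lemma}

Lemma \ref{lem_major} allows us to increase $\lambda$. By Lemma \ref{lem_Phi} we may therefore assume \eqref{eq_main} together with
\[
\lambda\ge|\lambda_1|,\qquad\lambda+4\mu\ge1,\qquad\lambda<1,\qquad\mu<2/7 .
\]

\subsection{The edge of the spectrum}
Let $U$ be the shift, and let $V$ be multiplication by $e^{2\pi i(x+n\alpha)}$. For a unit vector $\psi$, put $a=|(\psi,U\psi)|$ and $b_j=|(\psi,V^j\psi)|$. Then $|(\psi,H_{x;\alpha}\psi)|\le2a+2\lambda b_1+2\mu b_2$. So $|E|\le t+2\mu$ on $\Sigma(\alpha)$, where
\[
t=t_0-\delta,\qquad\delta=\inf_\psi\big[2(1-a)+2\lambda(1-b_1)+2\mu(1-b_2)\big].
\]
If $t\le t_{1/2}$, we are done by \eqref{eq_half}. By Lemma \ref{lem_unc} (ii) this covers the case $c<0$. From now on, then, $\omega<\pi/2$ and
\begin{equation}\label{eq_dstar}
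\delta<\delta_*(\lambda):=2+2\lambda-2\sqrt{1+\lambda^2}<2\lambda .
\end{equation}
Since $4\mu\ge1-\lambda$, we have $\delta\ge\lambda\delta_1+(1-\lambda)\delta_2$, with
\[
\delta_1=\inf_\psi\big[2(1-a)+2(1-b_1)\big],\qquad\delta_2=\inf_\psi\big[2(1-a)+\tfrac12(1-b_2)\big].
\]
We claim that
\begin{equation}\label{eq_d12}
\delta_1\ge4-\frac4{\sqrt{1+\sigma}}\ge\sigma,\qquad
\delta_2\ge\begin{cases}0.438,&\pi/4\le\omega\le\pi/2,\\0.98\sigma,&\omega\le\pi/4 .\end{cases}
\end{equation}

Lemma \ref{lem_unc} (i) gives $\sigma ab_1\le\sqrt{(1-a^2)(1-b_1^2)}\le1-ab_1$, so $ab_1\le1/(1+\sigma)$. It also gives
\[
(a+b_1)^2\le1+(1-\sigma^2)a^2b_1^2+2ab_1\le\frac4{1+\sigma}.
\]
This is the bound on $\delta_1$. For $\pi/4\le\omega\le\pi/2$, Lemma \ref{lem_unc} (ii) applies to the pair $U,V^2$ and gives $\delta_2\ge\frac52-\sqrt{17}/2>0.438$.

Finally let $\omega\le\pi/4$. We may assume $ab_2\ne0$, since otherwise the bracket defining $\delta_2$ is at least $\frac12$. Put $\vartheta=\sqrt2s\le1$. Define $\hat a\in(0,1]$ by $\hat a^{-2}-1=(a^{-2}-1)/\vartheta$, and define $\hat b$ from $b_2$ in the same way. By concavity of $z\mapsto1-(1+z)^{-1/2}$,
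\[
1-a\ge\vartheta(1-\hat a),\qquad1-b_2\ge\vartheta(1-\hat b).
\]
Lemma \ref{lem_unc} (i) gives $(1-\hat a^2)(1-\hat b^2)\ge\frac12\hat a^2\hat b^2$. Hence $\hat b^2\le2(1-\hat a^2)$, and so $2\hat a+\frac12\hat b\le3/\sqrt2$. Therefore $\delta_2\ge(\frac52-\frac3{\sqrt2})\sqrt2s\ge0.98\sigma$, because $s\ge2\sigma\cos\frac\pi8$. This proves \eqref{eq_d12}.

\subsection{The case $\pi/4\le\omega<\pi/2$}
We have $Q\ge t_0-r+\ell$ by Lemma \ref{lem_Phi} (c), and $\sqrt{2\sigma^4+\ell^2}\le\ell+\sigma^4/\ell$. By \eqref{eq_J} it is enough to show that
\begin{equation}\label{eq_mid}
\delta>r+\sigma^4/\ell+\mu^3 .
\end{equation}
Here $\mu^3<0.024$, $\ell>3.785\lambda$, and $r$ is a decreasing function of $\lambda$. We split the range of $\sigma^2$ into three intervals.
\[
\begin{array}{c|c|c|c|c|c|c}
\sigma^2\in&\delta_1\ge&\lambda>&\delta>&r<&\sigma^4/\ell<&r+\sigma^4/\ell+\mu^3<\\\hline
{[\sin^2\frac\pi8,\frac14]}&0.598&0.27&0.481&0.369&0.062&0.455\\
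{[\frac14,\frac38]}&0.734&0.30&0.526&0.352&0.124&0.500\\
{[\frac38,\frac12]}&0.849&0.34&0.577&0.331&0.195&0.550
\end{array}
\]
The second column is \eqref{eq_d12}; call its entry $e$. By \eqref{eq_dstar} and \eqref{eq_d12},
\[
0.438+(e-0.438)\lambda\le\delta<\delta_*(\lambda).
\]
The function $\delta_*(\lambda)-(e-0.438)\lambda$ increases on $[0,0.34]$. It is still below $0.438$ at the value in the third column, because $\delta_*(0.27)<0.469$, $\delta_*(0.3)<0.512$ and $\delta_*(0.34)<0.568$. This gives the third column, and the remaining ones follow from it. In each row \eqref{eq_mid} holds.

\subsection{The case $\omega<\pi/4$}
Now $\sigma<0.383$ and $0.98\sigma\le\delta<2\lambda$. If $\lambda<\mu/2$, we replace $\lambda$ by $\mu/2$ and keep $\delta$ fixed, which increases $t=t_0-\delta$. The inequality $\Phi_0(t_0)\le0$ survives by Lemma \ref{lem_Phi} (a), since $2\mu+\frac\mu2(1+\mu)^2<(1-\mu^2)^2$ for $\mu\le2/7$. We may thus assume
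\[
k\ge\tfrac12,\qquad\lambda\ge\tfrac19,\qquad r<0.52,\qquad\lambda>0.49\sigma .
\]

Take $\rho=(1+c)/2=1-\sigma^2$ and $y=y^\rho$ in Lemma \ref{lem_Phi} (c). Then $\av y\le\log(1/\mu)$ and $\cosh y\ge5/4$, so $p:=e^{-2y}\le1/4$. We will show that $R=e^{2y}$ satisfies \eqref{eq_supersol} with strict inequality. A slightly smaller multiple of $R$ then satisfies it too, and Lemma \ref{lem_scalar} gives $\Gamma(\lambda,t)<\av y$, as required.

Put $\tilde m=W^\rho+4\mu$ and $\tilde Z=Z(\tilde m,0)=4\mu\cosh^2y$, so that $R+p=\tilde Z/\mu-2$. With $p_-=p(\theta-2\omega)$, the inequality to be proved is
\begin{equation}\label{eq_goal}
\tilde Z-Z_\theta>\mu\big(p-(1-\eta)p_-\big).
\end{equation}
We have $Z_\theta=Z(m,q)$ with $\tilde m-m=\delta-r(1-\rho^2)$ and $q\le4\sigma^4$. At the point $(\tilde m,0)$, one has $\partial_mZ\ge1$ and $\partial_qZ/\partial_mZ=1/(4\lambda\cosh y)$. By concavity, $\tilde Z-Z_\theta$ is at least $\partial_mZ$ times
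\begin{equation}\label{eq_left}
\delta-r(1-\rho^2)-\frac{\sigma^4}{\lambda\cosh y}\ \ge\ \sigma\big(0.98-1.04\sigma-1.64\sigma^2\big)>0 .
\end{equation}

Suppose first that $\frac15\le\sigma<0.383$. The right side of \eqref{eq_goal} is at most $\mu p\le\frac1{14}$. The convex function $1.04\sigma+1.64\sigma^2+\frac1{14\sigma}$ is below $0.83$ at both endpoints, so \eqref{eq_goal} holds.

Suppose now that $\sigma\le\frac15$. Then \eqref{eq_left} is at least $0.7\sigma$. Differentiating the equation for $y$ gives
\[
y'\,\mu\sinh y\,(4\cosh y-k)=\rho\sin\theta .
\]
Here $4\cosh y-k\ge4+k\ge4.5$. Moreover $4\rho\sin^2(\theta/2)\le W^\rho\le4\mu\sinh^2y$, so $\rho|\sin\theta|\le2\sqrt\mu\sinh y$. Hence
\[
\mu|p'|=2\mu p|y'|\le\sqrt\mu/4.5<0.119 .
\]
Using $\omega\le2.02\sigma$, $s\le2\sigma$ and \eqref{eq_eta}, we bound the right side of \eqref{eq_goal} by
\[
\mu|p-p_-|+\frac{\mu\eta}4\le0.238\,\omega+0.481\sigma^2<0.58\sigma .
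\]
So \eqref{eq_goal} holds in this case too, and the proof is complete. \qed

\section{Supercritical behavior near rational frequencies}\label{sec_super}

We return to general $M$. The set $\Sigma(\alpha)$ is continuous in the Hausdorff metric as a function of $\alpha\in\T$ and $v$ \cite{Elliott,AS}. For $\F$ we have the following standard facts.

\begin{lemma}\label{lem_cont}
The function $\F$ is upper semicontinuous in $(\alpha,E,\lambda_1,\dots,\lambda_M)$ on $\{\lambda_M\ne0\}$. It is continuous at every point where $\alpha$ is rational and $\gamma_2(\theta)>\gamma_1(\theta)$ for all $\theta$.
\end{lemma}

\begin{proof}
The sum $\gamma_2+\dots+\gamma_M$ is the top LE of the $(M-1)$-st exterior power of the dual cocycle. By subadditivity it is an infimum of continuous functions.

Under the second hypothesis, the monodromy matrix of this exterior power has, for every $\theta$, a simple eigenvalue of strictly largest modulus. By compactness, some iterate maps a continuous cone field around the corresponding eigenlines strictly into itself. This persists under perturbation of the frequency and of the matrices, and the dominating line field varies continuously \cite{Ruelle,AJS}. The top LE is the integral of the logarithmic expansion along that line field, so it is continuous.
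\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} (iii)]
Let $E=t+2\mu$. For $j=0$, $E$ is the maximum of $\Sigma(0)$. For $j=\frac12$, the top of the spectrum of $H_{x;1/2}$ is $2\mu\cos4\pi x+2\sqrt{1+\lambda^2\cos^22\pi x}$, which takes all values in $[2+2\mu,t_{1/2}+2\mu]$. In both cases $E\in\Sigma(j)$, so there are $E_\alpha\in\Sigma(\alpha)$ with $E_\alpha\to E$ as $\alpha\to j$.

At $\alpha=j$, insert into \eqref{eq_dual} the product of $e^{nz}$ and a $2$-periodic sequence. This leads to
\[
(Z-X)(Z-X')=\kappa Z,\qquad Z=4\mu\cosh^2z ,
\]
where $X=A-2\cos\theta$ and $X'=A-2\cos(\theta+2\pi j)$. The two roots are positive and distinct, and the larger exceeds $4\mu$. Hence $\gamma_2(\theta)=y_j(\theta)>\gamma_1(\theta)$ by \eqref{eq_yZ}. Lemma \ref{lem_cont} gives $\F(\alpha,E_\alpha)\to\Phi_j(t)>0$, and \eqref{eq_test} applies.
\end{proof}

To treat the $M$-th harmonic, put
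\[
Y_\mu(\theta)=2\arcsinh\frac{|\sin(\theta/2)|}{\sqrt\mu},\qquad\Psi_M(\mu)=\log\mu+\frac1\pi\int_{\pi/M}^\pi Y_\mu(\theta)\,\ud\theta .
\]
Note that $2\mu\cosh Y_\mu=2+2\mu-2\cos\theta$. Since $\log\mu+Y_\mu$ increases with $\mu$, the function $\Psi_M$ increases strictly from $-\infty$ to $\infty$. Furthermore,
\[
\log\mu+\av{Y_\mu}=\frac4\pi\int_0^{\pi/2}\log\Big(\sin u+\sqrt{\mu+\sin^2u}\Big)\,\ud u
\]
vanishes at $\mu=0$ and has derivative $\frac2{\pi\mu}\arctan\sqrt\mu$. It follows that $\frac\pi4\Psi_M$ is the left side of \eqref{eq_muM} minus the right side. Thus $\mu_M$ is the unique zero of $\Psi_M$.

\begin{proof}[Proof of Theorem \ref{thm_limit} (ii)]
Let $\alpha=1/M$ and $E=\max\Sigma(1/M)$. Consider the $M$-periodic Jacobi matrix with off-diagonal entries $\lambda$ and diagonal entries $2\cos(\theta+2\pi n/M)$. Let $P_\theta$ be $\lambda^M$ times its discriminant. This is a monic polynomial of degree $M$ with real zeros; let $e_1$ be the largest.

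On sequences with $\varphi_{n+M}=z\varphi_n$, the terms of \eqref{eq_dual} containing $\mu$ act as multiplication by $\mu\zeta$, where $\zeta=z+1/z$. The Floquet multipliers $z$ are therefore given by the $M$ roots of
\begin{equation}\label{eq_floquet}
P_\theta(E-\mu\zeta)=\lambda^M\zeta .
\end{equation}
If $P_\theta(e)=2\lambda^M$, then $e+2\mu\in\Sigma(1/M)$. Hence $E-2\mu>e_1$ and $P_\theta(E-2\mu)\ge2\lambda^M$. As $P_\theta$ increases on $[e_1,\infty)$, \eqref{eq_floquet} has a simple real root $\zeta_*\ge2$ with $E-\mu\zeta_*>e_1$.

If $|\zeta|\le\zeta_*$ and $\zeta\neq\zeta_*$, then $\operatorname{Re}(E-\mu\zeta)>E-\mu\zeta_*$, and so
\[
|P_\theta(E-\mu\zeta)|>P_\theta(E-\mu\zeta_*)=\lambda^M\zeta_*\ge\lambda^M|\zeta| .
\]
All other roots therefore satisfy $|z|+1/|z|\ge|\zeta|>\zeta_*$. This shows that $\gamma_2(\theta)>\gamma_1(\theta)$ for every $\theta$. By Lemma \ref{lem_cont}, $\F(\alpha,\max\Sigma(\alpha))\to\F(1/M,E)$ as $\alpha\to1/M$.

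As $\lambda\to0$, $E$ tends to $2+2\mu$, and the Floquet exponents converge uniformly to the numbers $M^{-1}Y_\mu(\theta+2\pi j/M)$, $0\le j<M$. The smallest of these is the one whose argument lies in $[-\pi/M,\pi/M]$ modulo $2\pi$. Hence $\F(1/M,E)\to\Psi_M(\mu)>0$, and \eqref{eq_test} finishes the proof.
\end{proof}

\section{Some applications}\label{sec_app}

\subsection{Small potentials of arbitrary degree}\label{sec_app_unif}
Write $\Lambda=\Lambda(v)$, and assume $d=1$ as before.

\begin{proof}[Proof of Theorem \ref{thm_general} (ii)]
The first claim holds because $|E|\le2+2\Lambda$ on $\Sigma(\alpha)$. For this value of $E$, \eqref{eq_ellipse} follows from
\begin{equation}\label{eq_wiener}
2\Lambda+\Lambda^2+\tfrac12\Lambda^2\cosh(2M\tau)\coth^2\tau<\sinh^2\tau .
\end{equation}
If $M=1$ and $\Lambda<1$, this holds for large $\tau$. For $M\ge2$ take $\tau=2/M$, and put $z=M^{-2}\le\frac14$ and $w=M^2\sinh^2\tau\ge4+\frac{16}3z$. Then $z\coth^2\tau=z+1/w\le(1+3z)/4$. If $\Lambda\le\frac34z$, then $M^2$ times the left side of \eqref{eq_wiener} is at most
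\[
\tfrac32+\tfrac9{16}z+\tfrac9{128}(1+3z)\cosh4<3.43+6.33z<w .\qedhere
\]
\end{proof}

For $M\ge3$, Theorem \ref{thm_general} (ii) contains \cite[Proposition 5.1]{MSW}. With $\varrho=|\lambda_M|^{-1/(M-1)}$, the hypothesis of that proposition is
\[
a+b<u:=1-|\lambda_1|,\qquad a=\sum_{2\le n<M}|\lambda_n|\varrho^{n-1},\qquad b=\frac{4+3\Lambda}\varrho .
\]
It forces $\varrho>4$ and $\Lambda<1$. Choose $\tau$ by $e^{2\tau}=u\varrho^2/2>8$. Then \eqref{eq_ellipse} with $E=2+2\Lambda$ follows from
\[
\sum_{n=1}^M|\lambda_n|^2e^{2(n-1)\tau}+e^{-2\tau}\Big(2+(2+2\Lambda)^2+\frac{\Lambda^2}8\Big)<1 .
\]
The last bracket is at most $\frac38(4+3\Lambda)^2$. So the left side is at most
\[
(1-u)^2+\frac{ua^2}2+\frac{u^2}4+\frac{3b^2}{4u}<(1-u)^2+u\le1 .
\]

\subsection{Limiting behavior for the $M$-th harmonic}

\begin{proof}[Proof of Theorem \ref{thm_limit} (iii)]
The bounds $\frac34M^{-2}\le\Lambda_M\le\mu_M$ follow from Theorem \ref{thm_general} (ii) and Theorem \ref{thm_limit} (ii). For $\tau=2.4/M$ and $\Lambda\le0.87M^{-2}$, \eqref{eq_wiener} holds for large $M$, since
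\[
1.74+0.87^2\cosh(4.8)/11.52<5.76 .
\]

Next, put $\mu=a^2/M^2$ in \eqref{eq_muM} and divide by $\sqrt\mu$. The left side then lies in $[1-\mu/9,1]$. The right side is at most
\[
w\arcsinh w-\sqrt{1+w^2}+1,\qquad w=\pi/(2a),
\]
and converges to this value as $M\to\infty$. For $a^2=6/5$ the value is less than $0.92$, so $\mu_M<\frac65M^{-2}$. It equals $1$ for $w=1.5088\ldots$, so $M^2\mu_M\to\pi^2/(4w^2)=1.083\ldots$.

It remains to show $\Lambda_2\ge\mu_2$. A single harmonic gives an AMO, so let $\lambda,\mu>0$ with $\Lambda=\lambda+\mu<\mu_2<0.3$. Then $\mu(t_0+\ell)\le2\Lambda<\mu Q$, so $\Phi_0(t_0)\le0$ by Lemma \ref{lem_Phi} (a). Put $b=2|\cos\theta|$, and define $\varrho(\theta)>\Lambda$ by
\[
(\varrho-\Lambda^2/\varrho)^2=\Lambda(2+b).
\]
Then $\av{\log\varrho}=\Psi_2(\Lambda)<0$ and $\varrho+\Lambda^2/\varrho<1.25$. Evaluate \eqref{eq_y1} with $t=t_{1/2}$ at $y=\log(\varrho/\mu)$, and multiply by $\mu$. The left side is $(\varrho-\mu^2/\varrho)^2\ge\Lambda(2+b)$. The right side is at most $\mu(2+\lambda^2+b)+1.25\lambda\le\Lambda(2+b)$. Hence $y_{1/2}\le\log(\varrho/\mu)$, so $\Phi_{1/2}(t_{1/2})<0$ and Theorem \ref{thm_main} applies.
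\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_limit} (i)]
Let $v_0=2\mu\cos2\pi Mx$. By compactness, continuity of the spectrum, Lemma \ref{lem_cont} and \eqref{eq_test}, it suffices to show that $\F(\alpha,E)<0$ for $v_0$, for all $\alpha\in\T$ and all $E\in\Sigma(\alpha)$.

For irrational $\alpha$ this is a statement about the AMO with coupling $\mu<1$. It is subcritical \cite{Avila}, so $\F=-\gamma_1<0$.

Now let $M\alpha=p/q$ in lowest terms, and put $\nu=\mu^q<\mu_M$. The dual equation splits into $M$ almost Mathieu equations, with frequency $p/q$ and phases $\theta+2\pi j\alpha$, $0\le j<M$. By Chambers' formula \cite{Chambers,BS}, the discriminant at phase $\theta$ is $\nu^{-1}(\Delta-2\cos q\theta)$. Here $\Delta=\Delta(E)$ does not depend on $\theta$, and $|\Delta|\le2+2\nu$ for $E\in\Sigma(\alpha)$. Set
\[
G(\theta)=\arccosh\max\Big\{1,\frac{|\Delta-2\cos\theta|}{2\nu}\Big\},\qquad G_j(\theta)=G(q\theta+2\pi jq\alpha).
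\]
The Floquet exponents are $G_j/(Mq)$, so
\begin{equation}\label{eq_qF}
q\F=\log\nu+\frac1M\Big\langle\sum_jG_j-\min_jG_j\Big\rangle .
\end{equation}
Each $G_j$ has the same distribution as $G$, and we use nothing else about them. By symmetry we may thus assume $\Delta\ge0$.

If $\Delta\ge2-2\nu$, then $G\le Y_\nu$. Put $Y_*=Y_\nu(\pi/M)$. The expression $\sum_jG_j-\min_jG_j$ is non-decreasing in each $G_j$, so it is at most $\sum_j\max\{G_j,Y_*\}-Y_*$. Therefore
\[
q\F\le\log\nu+\av{\max\{Y_\nu,Y_*\}}-\frac{Y_*}M=\Psi_M(\nu)<0 .
\]

If $\Delta<2-2\nu$, then
\[
\log\nu+\av G=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log|\Delta-2\nu\cos\phi-2\cos\theta|\,\ud\theta\,\ud\phi=0 ,
\]
because the inner integral vanishes. By \eqref{eq_qF}, $q\F=-\av{\min_jG_j}/M$. The set $\{G=0\}$ has normalized measure at most $\frac2\pi\arcsin\sqrt\nu$. This is less than $1/M$, since $\nu<\frac65M^{-2}<\sin^2\frac\pi{2M}$. So $\min_jG_j>0$ on a set of positive measure, and $\F<0$.
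\end{proof}

\appendix
\section{Proof of Lemma \ref{lem_unc}}\label{app_unc}

Multiplying $U$ and $V$ by phases, we may assume $(\psi,U\psi)=a$ and $(\psi,V\psi)=b$.

(i) The components of $U\psi$ and $U^*\psi$ orthogonal to $\psi$ have norm $\sqrt{1-a^2}$, and similarly for $V$. So both $(\psi,UV\psi)$ and $(\psi,VU\psi)$ lie within $\sqrt{(1-a^2)(1-b^2)}$ of $ab$. The commutation relation then gives
\[
|1-e^{i\phi}|\,ab\le2\sqrt{(1-a^2)(1-b^2)} .
\]

(ii) As in \cite{MS}, write $U=C+iS$ and $V=C'+iS'$ with self-adjoint $C,S,C',S'$. Put $T=\sum_{j,l=\pm1}e^{-ijl\phi/2}U^jV^l$. Expanding the products gives
\[
CC'+C'C=\tfrac12\cos\tfrac\phi2\;T,\qquad i[S,S']=\tfrac12\sin\tfrac\phi2\;T .
\]
Hence
\[
(aC+bC')^2=a^2+b^2-a^2S^2-b^2S'^2+ab\cot\tfrac\phi2\;i[S,S'] .
\]
We have $|\cot\frac\phi2|\le1$ and $\pm ab\,i[S,S']\le a^2S^2+b^2S'^2$, so $(aC+bC')^2\le a^2+b^2$. Since $(\psi,(aC+bC')\psi)=a^2+b^2$, it follows that $a^2+b^2\le1$. \qed

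\end{document}
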